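\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of stability for a rigid inclusion\\ in an anisotropic elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morassi, Rosset and Vessella proved that one boundary measurement determines a rigid inclusion in an anisotropic Kirchhoff--Love plate with log-log stability. We give a short proof of their theorem. Apart from textbook facts, it uses only the interior three spheres inequality. It works with $H^2$ solutions throughout and needs no elliptic regularity theory. As a by-product, the inclusions may be of class $C^{1,1}$ instead of $C^{3,1}$.

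\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35R30. Secondary 35B60, 35Q74, 74K20.

\medskip
\noindent\textbf{Keywords}: Inverse problems, elastic plates, rigid inclusion, stability estimates, Caccioppoli inequality.
\end{abstract}

\section{Introduction}

A stiff defect hidden in a thin plate changes the way the plate bends. In non-destructive testing one tries to locate the defect by loading the edge of the plate and observing the response there. This paper concerns the effect of measurement errors on such a test.

Let $\Omega\subset\R^2$ be the middle plane of the plate, $\PP$ its plate tensor, and $D\Subset\Omega$ a rigid inclusion. In the Kirchhoff--Love model, a couple field $\hM$ applied on $\partial\Omega$ produces a deflection $w$ which, after subtraction of an affine function, solves
\begin{equation}\label{pb}
\left\{
\begin{array}{ll}
\dv\dv(\PP\nabla^2w)=0 & \text{in }\Omega\setminus\overline D,\\[2pt]
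(\PP\nabla^2w)n\cdot n=-\hM_n & \text{on }\partial\Omega,\\[2pt]
\dv(\PP\nabla^2w)\cdot n+\partial_s\big((\PP\nabla^2w)n\cdot\tau\big)=\partial_s\hM_\tau & \text{on }\partial\Omega,\\[2pt]
w=\partial_nw=0 & \text{on }\partial D,
\end{array}\right.
\end{equation}
and exerts no resultant force or moment on $D$. One measures $w$ and $\partial_nw$ on an arc $\Sigma\subset\partial\Omega$. These data determine $D$ \cite{MR2}, and the stability question reads as follows.

\medskip
\emph{If two inclusions give measurements which agree within an error $\epsilon$, up to an affine function, how far apart can the inclusions be?}
\medskip

Morassi, Rosset and Vessella \cite{MRV2} bounded the Hausdorff distance by $C(\log|\log\epsilon|)^{-\eta}$ for all materials satisfying a dichotomy condition. For isotropic materials and smoother inclusions they later obtained a single logarithm \cite{MRV4}, building on the estimates of \cite{MRV2}. Uniqueness for a sixth order model has recently been proved in \cite{MRS}.

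The proof in \cite{MRV2} follows the scheme of \cite{ABRV} and \cite{MR1}: the energy of the first solution inside the second inclusion is bounded from below in terms of the distance, and from above in terms of $\epsilon$. Besides the three spheres inequality, it requires $H^3$ estimates up to $\partial\Omega$, $H^4$ estimates up to $\partial D$, a family of regularized domains, a trace-type inequality, and the stability theorem for the Cauchy problem of \cite{MRV1}. These give a triple logarithm. A geometric result of \cite{ABRV} then shows that the common exterior of the inclusions is a Lipschitz domain, and a second continuation estimate removes one logarithm.

We keep the comparison of energies, but use none of these auxiliary results. There are four changes.
\begin{enumerate}
\item The upper bound is a Caccioppoli inequality, with a cut-off around the region that cannot be reached from $\Sigma$. No boundary integrals occur, so the shape of that region does not matter.
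\item All we need near the inclusion is that the $L^2$ norm of $w$ in a strip of width $t$ is $O(t^{5/2})$. This follows by comparing $w$ with a slightly displaced copy of itself.
\item The Cauchy data enter through a mollification of the extension by zero, and the load enters through one explicit test function. Neither step needs regularity of $w$.
\item The width of the cut-off is chosen in terms of the unknown distance, not of $\epsilon$. This gives the double logarithm in one pass.
\end{enumerate}

The individual devices have precedents. The displacement argument is of the kind used by Savar\'e \cite{Sa} for second order problems, and the commutator estimate for mollifiers is due to Friedrichs \cite{Fr}. The reduction of a Cauchy problem to an interior estimate, by extending the solution and correcting it, is found in \cite{ARRV}. Chains of discs, and the observation that continuation is easier when the inclusions are close, come from \cite{ABRV}. The unknown affine function is treated by an alternative (the enlarged boundaries meet or they do not) taken from \cite{MR1,MRV2}.

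Section 2 lists the assumptions. In Section 3 we state the theorem and deduce it from three propositions, which are proved in Section 4. Section 5 contains the proofs of two lemmas.

\section{Notation}

We write $B_r(x)$ for an open disc, $\mathcal A$ for the space of affine functions, and $d_{\mathcal H}$ for the Hausdorff distance. On $\partial\Omega$, $n$ is the outer unit normal, $\tau$ is its counterclockwise rotation by $\pi/2$, and $s$ is arclength in the direction $\tau$. We write $\hM=\hM_\tau n+\hM_n\tau$.

A domain $E$ is \emph{of class $C^{k,1}$ with constants $\rho_0,M_0$} if each $P\in\partial E$ is the origin of Cartesian coordinates in which $E\cap Q(P)=\{x\in Q(P):x_2>\psi(x_1)\}$, where
\[
Q(P)=\Big(-\frac{\rho_0}{M_0},\frac{\rho_0}{M_0}\Big)\times(-\rho_0,\rho_0),\quad
\psi(0)=\psi'(0)=0,\quad \sum_{j=0}^{k+1}\rho_0^j\|\psi^{(j)}\|_\infty\le M_0\rho_0 .
\]
As in \cite{MRV2}, Lebesgue and Sobolev norms are computed with $\rho_0$ as the unit of length. We abbreviate $\|f\|_{L^2(E)}$ to $\|f\|_E$.

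\subsection{A priori information}

\noindent\emph{i) The domain and the inclusions.}
The bounded domain $\Omega$ is of class $C^{2,1}$ with constants $\rho_0,M_0$, and $|\Omega|\le M_1\rho_0^2$. The inclusions $D_1,D_2\subset\Omega$ are simply connected domains of class $C^{1,1}$ with constants $\rho_0,M_0$, and $\dist(D_i,\partial\Omega)\ge\rho_0$. The set $\Sigma$ is an open arc of a component $\Gamma$ of $\partial\Omega$, and
\begin{equation}\label{sigma}
\partial\Omega\cap Q(P_0)\subset\Sigma\ \text{ for some }P_0\in\Sigma,\qquad |\Sigma|\le(1-\delta_0)|\Gamma|,\quad \delta_0>0 .
\end{equation}

\noindent\emph{ii) The load.}
The field $\hM\in L^2(\partial\Omega,\R^2)$ is not zero, has compact support in $\Sigma$, and satisfies
\[
\int_{\partial\Omega}\hM=0,\qquad \|\hM\|_{L^2(\partial\Omega)}\le F\|\hM\|_{H^{-1/2}(\partial\Omega)} .
\]

\noindent\emph{iii) The material.}
We have $\PP=\frac{h^3}{12}\mathbb C$, where the thickness $h$ is fixed. The tensor $\mathbb C$ is defined on $\R^2$ and satisfies
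\[
C_{ijkl}=C_{klij}=C_{klji},\qquad
\sum_{i,j,k,l}\sum_{m=0}^2\rho_0^m\|\nabla^mC_{ijkl}\|_\infty\le M,\qquad
\mathbb CA\cdot A\ge\gamma|A|^2
\]
for all symmetric matrices $A$, with $\gamma>0$. Let $\mathcal D(x)$ be the absolute value of the discriminant of the polynomial
\[
C_{1111}z^4+4C_{1112}z^3+(2C_{1122}+4C_{1212})z^2+4C_{2212}z+C_{2222}.
\]
We assume the \emph{dichotomy condition}: either $\mathcal D\equiv0$, or $\mathcal D\ge\delta_1>0$ on $\R^2$.

\medskip
The \emph{a priori data} are $M_0,M_1,\delta_0,F,\gamma,M,\delta_1$. The letters $C,c$ denote positive constants which depend only on these (and on $h$) and may change from line to line.

\begin{rem}
In \cite{MRV2}, $\partial D_i$ and $\Sigma$ are also required to be of class $C^{3,1}$. The last inequality in \eqref{sigma} is written there with $|\partial\Omega|$ in place of $|\Gamma|$, which is the same thing when $\partial\Omega$ is connected. For a plate with holes it has to be read as in \eqref{sigma}. Otherwise $\Sigma=\Gamma$ would be allowed. The field $\hM=n$ on $\Gamma$ produces no deflection, so its small perturbations would be admissible loads giving arbitrarily small $\epsilon$ for any two inclusions.
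\end{rem}

Set
\[
a(v,\varphi)=\int_\Omega\PP\nabla^2v\cdot\nabla^2\varphi,\qquad
\ell(\varphi)=\int_\Sigma\big(\hM_\tau\partial_s\varphi-\hM_n\partial_n\varphi\big).
\]
Both vanish for $\varphi\in\mathcal A$. Let $w_i$ be the solution of \eqref{pb} for $D=D_i$, extended by zero to $D_i$. It is the unique $w_i\in H^2(\Omega)$ which vanishes in $D_i$ and satisfies
\begin{equation}\label{weak}
a(w_i,\varphi)=\ell(\varphi)\quad\text{for all }\varphi\in H^2(\Omega)\text{ that are affine in }D_i .
\end{equation}
This formulation includes the equilibrium of the inclusion. The Poincar\'e and trace inequalities give $\|w_i\|_{H^2(\Omega)}\le C\rho_0^2\|\hM\|_{H^{-1/2}(\partial\Omega)}$. By a \emph{solution} in an open set we mean an $H^2$ weak solution of $\dv\dv(\PP\nabla^2v)=0$.

\section{Statement and proof of the main result}

\begin{theo}[Stability result]\label{main}
Assume i)--iii), and suppose that for some $g\in\mathcal A$ and $\epsilon>0$
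\begin{equation}\label{data}
\|w_1-w_2-g\|_{L^2(\Sigma)}+\rho_0\|\partial_n(w_1-w_2-g)\|_{L^2(\Sigma)}\le\epsilon .
\end{equation}
Then
\[
d:=\max\big\{d_{\mathcal H}(\partial D_1,\partial D_2),\,d_{\mathcal H}(\overline{D_1},\overline{D_2})\big\}
\le\rho_0\,\omega\bigg(\frac{\epsilon}{\rho_0^2\|\hM\|_{H^{-1/2}(\partial\Omega)}}\bigg),
\]
where $\omega$ is a continuous increasing function on $[0,\infty)$ with
\[
\omega(t)\le C(\log|\log t|)^{-\eta}\quad\text{for }0<t<e^{-1},
\]
and $C>0$, $\eta\in(0,1]$ depend only on the a priori data.
\end{theo}

By scaling, we assume from now on that $\rho_0=1$ and $\|\hM\|_{H^{-1/2}(\partial\Omega)}=1$. Since $d\le\operatorname{diam}\Omega\le C$, it suffices to prove $d\le C(\log|\log\epsilon|)^{-\eta}$ when $d>0$ and $\epsilon<e^{-e}$. Put
\[
u=w_1-w_2-g .
\]
By \eqref{data} and the trace inequality, $g$ and $\partial_ng$ are bounded in $L^2(\Sigma)$. On a short, almost straight arc through $P_0$, they control the value of $g$ and its slopes along and across the arc. Hence
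\begin{equation}\label{apriori}
\|w_1\|_{H^2(\Omega)}+\|w_2\|_{H^2(\Omega)}+\|u\|_{H^2(\Omega)}\le C .
\end{equation}

Let $d_i(x)=\dist(x,D_i)$, so that $|d_1-d_2|\le d$. Let $b_i$ be the signed distance to $\partial D_i$, negative in $D_i$. Fix $R\le1/20$, depending only on $M_0$, such that $\partial\Omega\cap B_{6R}(P_0)\subset\Sigma$ and such that $\Omega,D_1,D_2$ have inner and outer tangent discs of radius $10R$ at every boundary point. Normal coordinates are then available within distance $3R$ of each boundary, and
\begin{equation}\label{hess}
|\nabla^2b_i|\le\frac1{4R}\quad\text{where }|b_i|<3R .
\end{equation}
For $0<t\le R$ the set $\{d_i=t\}$ is a closed curve. The set $\{x\in\Omega:d_i\ge t\}$ is path connected, because any path in $\Omega$ can be diverted along that curve.

Put $\rho=\frac14\min\{d,R\}$. After exchanging the indices if necessary, there is a disc
\begin{equation}\label{disc}
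B_\rho(x_0)\subset D_2\setminus\overline{D_1}.
\end{equation}
Indeed, if $d=d_j(y)$ with $y\in\overline{D_i}$, take a disc of radius $\rho$ in $D_i$ whose closure contains $y$. If $d=\dist(y,\partial D_j)$ with $y\in\partial D_i$, then $B_d(y)$ lies inside or outside $D_j$. Take accordingly the outer or the inner tangent disc of $D_i$ at $y$ with radius $\rho$.

Finally, let $x_*=P_0-Rn(P_0)$ and, for $x\in\Omega$,
\[
r(x)=\min\{R,\,d_1(x),\,d_2(x),\,\dist(x,\partial\Omega)\},\qquad B(x)=B_{r(x)/4}(x).
\]
For $0<t\le R$ define
\begin{gather*}
U_t=\text{the component of }\{x\in\Omega:\ d_1(x)\ge t,\ d_2(x)\ge t\}\text{ containing }x_*,\\
V_t=\{x\in U_t:\ r(x)\ge t\}.
\end{gather*}
The set $V_t$ is connected, since $U_t$ retracts onto it along the normals to $\partial\Omega$.

The theorem follows from the next three propositions.

\begin{prop}[Lower bound for the energy]\label{lower}
There is $\beta\ge1$, depending only on the a priori data, such that
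\[
\|\nabla^2w_1\|_{D_2}\ge\exp(-C\rho^{-\beta}).
\]
\end{prop}

\begin{prop}[Continuation from Cauchy data]\label{cont}
For $0<t\le R$ and $x\in V_t$ we have $\|u\|_{B(x)}\le C\epsilon^{\alpha}$ with $\alpha=\exp(-Ct^{-2})$. If $d\le R/8$, the same holds with $\alpha=t^C$.
\end{prop}

\begin{prop}[Upper bound for the energy]\label{upper}
Let $0<t<\min\{\rho,(R/2)^5\}$. If $\|u\|_{B(x)}\le t^4$ for all $x\in V_t$, then
\[
\|\nabla^2w_1\|_{D_2}\le Ct^{1/10}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t=\exp(-K\rho^{-\beta})$. For a large $K$, depending only on the a priori data, we have $t<\min\{\rho,(R/2)^5\}$, and the conclusion of Proposition \ref{upper} would contradict Proposition \ref{lower}. Hence $\|u\|_{B(x)}>t^4$ for some $x\in V_t$.

Proposition \ref{cont} holds for this $t$ with $\alpha=t^C$ whatever the value of $d$. Indeed, if $d>R/8$, then $\rho>R/32$, so that $c\le t\le1/20$ and the two expressions for $\alpha$ differ only in the value of $C$. Thus
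\[
t^4\le C\epsilon^{\,t^C}.
\]
It follows that $|\log\epsilon|\le t^{-C}$, that is, $\log|\log\epsilon|\le C\rho^{-\beta}$. Since $d\le C\rho$, the theorem holds with $\eta=1/\beta$.
\end{proof}

\section{Proofs of Propositions \ref{lower}, \ref{cont} and \ref{upper}}

The following is the one result on the plate equation that we quote. It rests on the Carleman estimates of \cite{MRV1}, and it is the only place where the dichotomy condition is used.

\begin{prop}[Three spheres inequality {\cite[Proposition 5.1]{MRV3}}]\label{three}
Assume iii). Let $0<r_1<r_2<r_3\le1$ and let $v$ be a solution in $B_{r_3}$. Then $f=\nabla^2v$ satisfies, on concentric discs,
\begin{equation}\label{3s}
\|f\|_{B_{r_2}}\le C\|f\|_{B_{r_1}}^{\theta}\|f\|_{B_{r_3}}^{1-\theta},
\end{equation}
where $C>0$ and $\theta\in(0,1)$ depend only on $\gamma,M,\delta_1,r_3/r_2,r_3/r_1$.
\end{prop}

We need Caccioppoli's inequality for cut-offs which do not have compact support.

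\begin{lem}[Caccioppoli inequality]\label{cacc}
Let $T\subset E$ be open sets and $v\in H^2(E)$. Let $\phi:E\to[0,1]$ be smooth, with $\nabla\phi$ compactly supported in $T$ and $|\nabla\phi|^2+|\nabla^2\phi|\le C\mu^{-2}$. If $\int_E\PP\nabla^2v\cdot\nabla^2(\phi^4v)=0$, then
\[
\|\phi^2\nabla^2v\|_E\le C\mu^{-2}\|v\|_T .
\]
\end{lem}

\begin{proof}
Put $X=\|\phi^2\nabla^2v\|_E$, $Y=\|\phi|\nabla\phi|\nabla v\|_E$ and $Z=\mu^{-2}\|v\|_T$. Expanding $\nabla^2(\phi^4v)$ and using strong convexity, we get $X^2\le CX(Y+Z)$. An integration by parts gives
\[
Y^2=-\int_Tv\,\dv\big(\phi^2|\nabla\phi|^2\nabla v\big)\le CZ(X+Y).
\]
Therefore $(X+Y)^2\le CZ(X+Y)+CZ^2$, and $X+Y\le CZ$.
\end{proof}

As a first consequence, \emph{inequality \eqref{3s} also holds for $f=v$}. To see this, start from the Poincar\'e inequality $\|v\|_{B_{r_2}}\le C\|v\|_{B_{r_1}}+Cr_2^2\|\nabla^2v\|_{B_{r_2}}$. Apply \eqref{3s} to $\nabla^2v$ with radii $r_1/2$, $r_2$, $(r_2+r_3)/2$, and bound the two resulting factors by Lemma \ref{cacc}.

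The next two lemmas are proved in Section 5.

\begin{lem}[Decay at the inclusion]\label{decay}
For $0<t\le R$ we have $\|w_i\|_{\{d_i<t\}}\le Ct^{5/2}$.
\end{lem}

\begin{lem}[The first disc]\label{first}
We have $\|u\|_{B(x_*)}\le C\epsilon^{c}$.
\end{lem}

We say that $x$ and $y$ are \emph{one step} apart if $0<|x-y|\le\frac18\min\{r(x),r(y)\}$. Since $r$ is $1$-Lipschitz, we then have $B(y)\subset B_{r(x)/2}(x)$. Let $v$ be a solution in $\Omega\setminus(\overline{D_1}\cup\overline{D_2})$, and let $f=v$ or $f=\nabla^2v$ have $L^2$ norm at most $C$. Inequality \eqref{3s}, with radii $r(x)/4$, $r(x)/2$, $r(x)$, gives $\|f\|_{B(y)}\le C\|f\|_{B(x)}^\theta$. By iteration,
\begin{equation}\label{chain}
\|f\|_{B(y)}\le C\|f\|_{B(x)}^{\theta^N}\quad\text{if $x$ and $y$ are joined by $N$ steps},
\end{equation}
where $C$ does not depend on $N$, because $\sum_k\theta^k<\infty$. Let $N(x)$ be the least number of steps from $x_*$ to $x$.

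\begin{lem}[Number of steps]\label{steps}
Let $0<t\le R$.
\begin{itemize}
\item[(a)] $N(x)\le Ct^{-2}$ for all $x\in V_t$.
\item[(b)] If $d\le R/8$, then $N(x)\le C|\log t|$ for all $x\in\Omega$ with $r(x)\ge t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A maximal $t/16$-separated subset of $V_t$ has at most $Ct^{-2}$ points, and the discs of radius $t/16$ centred at these points cover $V_t$. The centres of two intersecting discs are one step apart, and $V_t$ is connected.

(b) The set $W=\{y\in\Omega:\dist(y,\partial\Omega\cup D_1)\ge R\}$ is connected, being a retract of $\{y\in\Omega:d_1\ge R\}$. It contains $x_*$, and $d_2\ge R/2$ on it. So $W\subset V_{R/2}$, and $N\le C$ on $W$ by (a).

Let $x\notin W$. Let $x_\lambda$, $0\le\lambda\le R$, be the point obtained by moving $x$ a distance $\lambda$ directly away from its nearest point of $\partial\Omega\cup\partial D_1$. Then $x_R\in W$. We claim that
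\begin{equation}\label{ray}
r(x_\lambda)\ge(t+\lambda)/2 .
\end{equation}
This is clear if the nearest point lies on $\partial\Omega$. Otherwise $d_1(x_\lambda)=d_1(x)+\lambda$, and $|d_1-d_2|\le d$ gives
\[
b_2(x_R)-b_2(x)=d_2(x_R)-d_2(x)\ge R-2d\ge\tfrac34R .
\]
So the derivative of $\lambda\mapsto b_2(x_\lambda)$ has mean at least $3/4$ on $[0,R]$. By \eqref{hess} it oscillates by at most $1/4$, hence it is at least $1/2$ throughout. This proves \eqref{ray}.

By \eqref{ray}, one step along the segment can multiply $t+\lambda$ by $17/16$. We therefore reach $x_R$ in at most $C|\log t|$ steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Apply \eqref{chain} to $f=u$, starting from $x_*$, and use Lemmas \ref{first} and \ref{steps}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
In this proof $r$, $B(\cdot)$ and $N$ refer to the pair $(D_1,D_1)$. Thus Lemma \ref{steps}(b) is available, and \eqref{chain} applies to $f=\nabla^2w_1$.

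We first construct a test function which detects the load. Expand $\hM$ in a Fourier series with respect to arclength on $\Gamma$; note that $c\le|\Gamma|\le C$. The frequencies above $k$ contribute at most $CF^2/k$ to $\|\hM\|^2_{H^{-1/2}}=1$. So some frequency not exceeding $C$ has a coefficient of size at least $c$. In other words, there is a trigonometric field $m:\Gamma\to\R^2$ with
\[
\|m\|_{C^2}\le C,\qquad \int_\Gamma\hM\cdot m\ge c .
\]
By \eqref{sigma} there is a periodic function $p(s)$, with $\|p\|_{C^{1,1}}\le C$, such that $p'=m\cdot n$ on $\Sigma$: subtract from $m\cdot n$ a bump supported in $\Gamma\setminus\Sigma$ with the same integral, and integrate. Let $\zeta$ be a smooth function equal to $1$ near $0$ and to $0$ on $[R/2,\infty)$. In the normal coordinates $x=x(s)-\lambda n(s)$, which are of class $C^{1,1}$, define
\[
\varphi=\zeta(\lambda)\big(p(s)+\lambda\,m(s)\cdot\tau(s)\big),
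\]
and extend $\varphi$ by zero to $\Omega$. Then $|\nabla^2\varphi|\le C$, $\varphi=0$ in $D_1$, and $\ell(\varphi)=\int_\Gamma\hM\cdot m$.

The strip of width $t_0\le R$ along $\Gamma$ has area at most $Ct_0$. By \eqref{weak} and \eqref{apriori},
\[
c\le a(w_1,\varphi)\le Ct_0^{1/2}+C\|\nabla^2w_1\|_{\{r\ge t_0\}} .
\]
Fix $t_0$ so that the first term on the right is at most $c/2$. Covering $\{r\ge t_0\}$ by a bounded number of discs $B(y)$, we find $y$ with $r(y)\ge t_0$ and $\|\nabla^2w_1\|_{B(y)}\ge c$.

By \eqref{disc}, $\rho\le d_1(x_0)\le d$. Hence $\rho\le r(x_0)\le4\rho$ and $B(x_0)\subset D_2$. By Lemma \ref{steps}(b), $x_0$ and $y$ are joined by $N\le C|\log\rho|$ steps. Now \eqref{chain} gives
\[
c\le\|\nabla^2w_1\|_{D_2}^{\theta^N},\qquad \theta^{-N}\le\rho^{-\beta},
\]
for a suitable $\beta\ge1$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
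We choose a scale $\mu$ and an open set $A\supset D_2$, distinguishing two cases.

\medskip
\noindent\emph{Case 1: some $z\in U_t$ has $d_1(z)=d_2(z)=t$.}
Applying Lemma \ref{decay} and the hypothesis to $g=w_1-w_2-u$, we get $\|g\|_{B(z)}\le Ct^{5/2}$. Since $g$ is affine, $t|g(z)|+t^2|\nabla g|\le C\|g\|_{B(z)}$. We take $\mu=t^{1/5}$ and $A=\Omega\setminus U_\mu$. Then
\begin{equation}\label{gsmall}
\|g\|_{L^\infty(\Omega)}\le Ct^{1/2}=C\mu^{5/2}.
\end{equation}

\noindent\emph{Case 2: there is no such point.}
We claim that the whole curve $\{d_2=t\}$ lies in $U_t$. Since $d_1(x_0)\ge\rho>t$, some path in $\{x\in\Omega:d_1\ge t\}$ leads from $x_*$ to $x_0\in D_2$. Its first point on the curve belongs to $U_t$. The intersection of the curve with $U_t$ is closed. It is also open in the curve, because $d_1>t$ at each of its points. This proves the claim. We take $\mu=t$ and $A=\{d_2<t\}$.

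\medskip
In both cases $A$ avoids a neighbourhood of $\Gamma$, the set $S=\Omega\cap\partial A$ lies in $V_t$, and $r=\min\{d_1,d_2\}=\mu$ on $S$. Let $T$ be the $\mu/8$-neighbourhood of $S$. It is covered by at most $C\mu^{-2}$ discs $B(x)$ with $x\in S$, so $\|u\|_T\le C\mu^{-1}t^4\le C\mu^3$. We claim that $v=w_1-g=u+w_2$ satisfies
\begin{equation}\label{vsmall}
\|v\|_T\le C\mu^{5/2}.
\end{equation}
On $T\cap\{d_2<2\mu\}$, use $v=u+w_2$ and Lemma \ref{decay}. The rest of $T$ is empty in Case 2. In Case 1 it lies in $\{d_1<2\mu\}$, and we use $v=w_1-g$, Lemma \ref{decay} and \eqref{gsmall}.

Let $\phi$ equal the indicator function of $A$ in $\Omega\setminus T$, and its mollification at scale $\mu/16$ in $T$. Then $\phi$ is smooth, $\nabla\phi$ is compactly supported in $T$, and $|\nabla\phi|^2+|\nabla^2\phi|\le C\mu^{-2}$. Moreover $\phi=0$ near $\Gamma$ and $\phi=1$ in $D_2$. Also $\phi$ is constant in $D_1$, which is connected and does not meet $T$. Hence $\phi^4v$ is affine in $D_1$, and \eqref{weak} gives
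\[
a(v,\phi^4v)=a(w_1,\phi^4v)=\ell(\phi^4v)=0 .
\]
By Lemma \ref{cacc} and \eqref{vsmall},
\[
\|\nabla^2w_1\|_{D_2}\le C\mu^{-2}\|v\|_T\le C\mu^{1/2}\le Ct^{1/10}.\qedhere
\]
\end{proof}

\section{Proofs of Lemma \ref{decay} and Lemma \ref{first}}

\begin{proof}[Proof of Lemma \ref{decay}]
We drop the index $i$. By \eqref{apriori} we may assume that $t$ is smaller than a constant. By mollifying $4\nabla b$ at a small fixed scale and cutting it off, we obtain a vector field $X$ supported in $\{|b|<3R\}$, with $\|X\|_{C^2}\le C$ and $X\cdot\nabla b\ge2$ where $|b|\le R$.

The map $\Phi(x)=x-tX(x)$ is a diffeomorphism of $\Omega$ which equals the identity near $\partial\Omega$. It sends $\{b<t\}$ into $D$, since $b\circ\Phi\le b-2t+Ct^2$ where $|b|\le R$. Thus $\tilde w=w\circ\Phi$ vanishes in $\{b<t\}$. We have
\[
\big|\nabla^2\tilde w-(\nabla^2w)\circ\Phi\big|\le Ct\big(|\nabla^2w|+|\nabla w|\big)\circ\Phi,\qquad
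|\PP-\PP\circ\Phi|+|\det\nabla\Phi-1|\le Ct,
\]
so a change of variables gives $a(\tilde w,\tilde w)\le a(w,w)+Ct$. The difference $\tilde w-w$ vanishes in $D$ and near $\partial\Omega$, so $a(w,\tilde w-w)=0$ by \eqref{weak}. Therefore
\[
c\|\nabla^2w\|^2_{\{b<t\}}\le a(\tilde w-w,\tilde w-w)=a(\tilde w,\tilde w)-a(w,w)\le Ct .
\]
Since $w$ and $\nabla w$ vanish in $D$, two applications of the Poincar\'e inequality along the normals to $\partial D$ give
\[
\|w\|_{\{b<t\}}\le Ct^2\|\nabla^2w\|_{\{b<t\}}\le Ct^{5/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
Put $t=\epsilon^{1/4}$. By \eqref{apriori} we may assume $t<R/2$. Let $y_*=P_0+Rn(P_0)$ and $E=B_{4R}(y_*)$. The $t$-neighbourhood of $E$ lies in $B_{6R}(P_0)$. Let $\kappa_t$ be a radial mollifier supported in $B_t(0)$, and set
\[
u_t=\kappa_t*(\mathbf 1_\Omega u),\qquad H=\mathbf 1_\Omega\nabla^2u .
\]
We show that $u_t$ is almost a solution in $E$.

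Let $\psi\in C_c^\infty(B_{6R}(P_0))$. Integrate by parts twice in $\Omega$, write $\partial_ju=n_j\partial_nu+\tau_j\partial_su$ on $\Sigma$, and integrate by parts once along $\Sigma$. This gives
\[
\int_\Omega\big(u\,\partial_{jk}\psi-\psi\,\partial_{jk}u\big)
=\int_\Sigma\Big(u\,n_j\partial_k\psi+u\,\partial_s(\psi\,n_k\tau_j)-\psi\,n_jn_k\partial_nu\Big).
\]
By \eqref{data}, the right-hand side is at most $C\epsilon\|\psi\|_{C^1}$ in absolute value. Taking $\psi=\kappa_t(x-\cdot)$, we get
\[
|\nabla^2u_t-\kappa_t*H|\le C\epsilon t^{-3}=Ct\quad\text{in }E .
\]
Since $\PP$ is Lipschitz, also $|\PP(\kappa_t*H)-\kappa_t*(\PP H)|\le Ct\,\kappa_t*|H|$. Hence
\begin{equation}\label{comm}
\|\PP\nabla^2u_t-\kappa_t*(\PP H)\|_E\le Ct .
\end{equation}
For $\varphi\in C_c^\infty(E)$, the function $\kappa_t*\varphi$ vanishes in $D_1\cup D_2$. So \eqref{weak} gives
\begin{equation}\label{free}
\int_E\big(\kappa_t*(\PP H)\big)\cdot\nabla^2\varphi=a(w_1,\kappa_t*\varphi)-a(w_2,\kappa_t*\varphi)=0 .
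\end{equation}
By \eqref{comm}, \eqref{free} and the Lax--Milgram theorem, there is $z\in H^2_0(E)$ with $\|z\|_{H^2(E)}\le Ct$ such that $v=u_t-z$ is a solution in $E$.

The disc $B_{R/2}(y_*)$ lies at distance $R/2$ from $\Omega$, so $u_t$ vanishes there. Thus $\|v\|_{B_{R/2}(y_*)}\le Ct$, while $\|v\|_E\le C$. Inequality \eqref{3s} for $f=v$ gives $\|v\|_{B_{3R}(y_*)}\le Ct^\theta$. Finally, $B(x_*)=B_{R/4}(x_*)\subset B_{3R}(y_*)$ and $\|u-u_t\|_{B(x_*)}\le Ct\|\nabla u\|_\Omega$. Therefore
\[
\|u\|_{B(x_*)}\le\|u-u_t\|_{B(x_*)}+\|z\|_E+\|v\|_{B_{3R}(y_*)}\le Ct^\theta=C\epsilon^{\theta/4}.\qedhere
\]
\end{proof}

\end{document}
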